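\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\0{{\mathcal O}}

\title{Poisson resolutions via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B. Fu proved that a resolution of a symplectic variety is Poisson exactly when it is symplectic. We give a short proof based on two elementary properties of vector fields. It needs no extension theorem for differential forms and no mixed Hodge theory. We then recover Fu's existence and uniqueness theorems for Poisson resolutions of the symmetric products of a surface, the latter without its projectivity hypothesis.
\end{abstract}

\section{Definitions and introduction}

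All varieties are complex, irreducible and separated. A {\em resolution} is a proper birational morphism from a smooth variety; it need not be projective.

By a {\em Poisson structure} on a variety $X$ we mean a Lie bracket on $\0_X$ obeying the Leibniz rule. For normal $X$, this amounts to a bivector $\theta$ on $X_{reg}$ whose Schouten square $[\theta,\theta]$ is zero. For instance, a symplectic form $\omega$ on $X_{reg}$ yields the Poisson structure $\omega^{-1}$. Its Hamiltonian vector fields $H_f=\{f,\cdot\}$ satisfy $\omega(H_f,\cdot)=\pm df$ and $\omega(H_f,H_g)=\pm\{f,g\}$, with signs depending on conventions.

A {\em symplectic variety} (\cite{Be2}) is a normal variety $W$ with a symplectic form $\omega$ on $W_{reg}$ whose pull-back to each resolution $Z\to W$ has no poles. We write $\omega$ for this pull-back too. The resolution is {\em symplectic} when $\omega$ is non-degenerate at all points of $Z$. Taking the top power of $\omega$ shows that this is the same as being crepant.

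\begin{Def}[\cite{Fu1}]
A resolution $Z\to X$ is {\bf Poisson} if each Poisson structure on $X$ is induced by one on $Z$. Two resolutions of $X$ are {\bf isomorphic} if they are isomorphic as varieties over $X$.
\end{Def}

Fu showed that the Poisson resolutions of a symplectic variety are precisely its symplectic resolutions (Theorem 4.1 of \cite{Fu1}, Theorem \ref{sym} below). The difficulty is to see that a bivector on $W_{reg}$ acquires no pole on a symplectic resolution. Fu turns the bivector into a 2-form and applies Y. Namikawa's extension theorem (Theorem 4 of \cite{Nam}), whose proof uses vanishing theorems for logarithmic forms, relative duality and mixed Hodge structures. The later extension theorems of \cite{GKKP} and \cite{KS} rest on the minimal model program and on Hodge modules respectively.

A shorter route can be assembled from the literature. Symplectic resolutions are semi-small (\cite{Wie}, \cite{Ka2}, \cite{Ka3}; see Section 3 of \cite{Fu2}), so only the singularities of $W$ in codimension 2 matter. These are locally products of a Du Val singularity and a smooth germ (\cite{Re}), and forms extend over quotient singularities. D. Kaledin's proof of semi-smallness has two steps. The first, due to J. Wierzba, is a few lines long and says that the fibers are isotropic. The second treats the components of $\omega$ which pair a fiber direction with a base direction. It requires the topology of the singular fibers, and is carried out in Lemma 2.9 of \cite{Ka3} with simplicial resolutions and mixed Hodge structures.

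Of this route we keep only Wierzba's step. We combine it with a fixed point lemma to show that, over a neighborhood of the generic point of the image of an exceptional divisor,
$$TZ=(\text{a trivial bundle})\oplus(\text{a rank 2 bundle with trivial determinant}).$$
The components of a bivector are then functions and vector fields, and these are easy to extend. No description of the singularities of $W$ is needed. Apart from foundational facts, such as the existence of smooth projective models, the only input is Grauert--Riemenschneider vanishing.

The note is arranged as follows:

$\bullet$ Section 2 contains the two lemmas on vector fields;

$\bullet$ Section 3 finds the Hamiltonian vector fields which split $TZ$;

$\bullet$ Section 4 deduces the main theorem;

$\bullet$ Section 5 treats $S^{[n]}\to S^{(n)}$ for a smooth Poisson surface $S$. This resolution is Poisson, and when $Bs|-K_S|=\emptyset$ there is no other Poisson resolution, projective or not.

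\section{Vector fields}

For a resolution $\pi:Z\to W$ of a normal variety, let $Exc(\pi)$ be the set of points at which $\pi$ is not a local isomorphism, and put $Z_0=Z-Exc(\pi)$. By Zariski's main theorem, $Exc(\pi)$ is the union of the positive-dimensional fibers, and $\pi$ identifies $Z_0$ with an open set $W_0\subset W_{reg}$ whose complement in $W$ has codimension $\geq2$. Hence
\begin{equation}\label{fun}
\0(Z_0)=\0(W)=\0(Z).
\end{equation}

A derivation $\xi$ of the structure sheaf of a variety has a local holomorphic flow, even at singular points: embed the variety locally in $\cit^N$ and extend $\xi$. We call a closed subset {\em invariant} if this flow preserves it, or equivalently if $\xi$ preserves its radical ideal. The zero set of any ideal preserved by $\xi$ is invariant, and so is each irreducible component of an invariant set.

\begin{Lem}\label{lift}
Let $\pi:Z\to W$ be a resolution of a normal affine variety, with $K_Z$ trivial. Then every vector field $\xi$ on $Z_0$ extends to $Z$.
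\end{Lem}
\begin{proof}
By (\ref{fun}), $\xi$ is a derivation of $\0(W)$. Let $\varphi_t$ be its flow on $W$. For a small analytic neighborhood $U$ of any point of $W$ and a small disc $\Delta$, the map $\Phi(x,t)=(\varphi_t(x),t)$ is an open embedding $U\times\Delta\to W\times\Delta$, which sends $\partial_t-\xi$ to $\partial_t$. Since $\pi$ is proper, $\Phi$ induces a meromorphic map
$$\Psi:\pi^{-1}(U)\times\Delta\dashrightarrow Z\times\Delta,$$
holomorphic outside an analytic set $B$ of codimension $\geq2$.

Let $v$ be a nowhere vanishing top form on $Z$. Then $\Phi^*(v\wedge dt)=u\, v\wedge dt$, where $u$ and $1/u$ are holomorphic outside a set of codimension $\geq 2$ in $U\times\Delta$. By normality $u$ is a unit on $U\times\Delta$. So $\Psi^*(v\wedge dt)$ has no zero, and $\Psi$ is a local biholomorphism outside $B$. Therefore $\partial_t-\xi=\Psi^*\partial_t$ is holomorphic outside $B$, and then everywhere by Hartogs' theorem. Thus $\xi$ has no pole on $\pi^{-1}(U)$.
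\end{proof}

\begin{Lem}\label{zero}
Let $\xi$ be a vector field on a smooth variety $Z$ with $H^1(Z,\0_Z)=0$. Then $\xi$ has a zero on every non-empty complete invariant subset $F\subset Z$.
\end{Lem}
\begin{proof}
We may take $F$ minimal, hence irreducible, and we must show that it is a point. If it is not, choose a function in $\0_{Z,x}$, for some $x\in F$, which vanishes at $x$ but not identically on $F$. Its divisor of zeros $D$ on $Z$ meets $F$ without containing it.

Let $h_a$ be local equations of $D$ on an open cover of $Z$. The differences $\xi(h_a)/h_a-\xi(h_b)/h_b$ form a cocycle of regular functions, so they equal $r_b-r_a$ for some regular functions $r_a$. Then $r=r_a+\xi(h_a)/h_a$ is a rational function independent of $a$, and the operator $\nabla=\xi+r$ satisfies
$$\nabla(u/h_a)=(\xi(u)+r_au)/h_a .$$
Hence $\nabla$ acts on $\0_Z(D)$ and, $F$ being invariant, on $L=\0_Z(D)|_F$.

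The space $H^0(F,L)$ is non-zero and finite-dimensional, so it contains an eigenvector $s$ of $\nabla$. If $s=u/h_a$ locally, then $\xi(u)\in u\,\0_F$. The zero set of $s$ is thus a proper invariant subset of $F$, and is empty by minimality. So $L$ is trivial, and the section defining $D\cap F$ is a constant. This contradicts the choice of $D$.
\end{proof}

\begin{Rque}
The lifting of vector fields to symplectic resolutions is well known (see \cite{Ka1}, \cite{GK}). The proof above applies to the flow the usual argument that crepant birational maps are isomorphisms in codimension 1. Lemma \ref{zero} is an infinitesimal form of Borel's fixed point theorem; see \cite{CL} for related results on compact K\"ahler manifolds.
\end{Rque}

\section{Exceptional divisors}

In this section $W$ is affine and $\pi:Z\to W$ is a symplectic resolution, with $\dim Z=2m$.

The Grauert--Riemenschneider theorem (\cite{GR}) states that $R^i\pi_*\0_Z(K_Z)=0$ for $i>0$, for any resolution. Here $K_Z$ is trivial and $W$ is affine, so
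\begin{equation}\label{van}
H^1(Z,\0_Z)=H^2(Z,\0_Z)=0.
\end{equation}
As $\pi$ is proper and $W$ is Stein, this holds in the analytic topology as well. The next lemma is Wierzba's step (\cite{Wie}; see also Step 1 in Lemma 2.2 of \cite{Ka2}).

\begin{Lem}\label{iso}
If $F\subset Z$ is a complete subvariety, then $T_zF$ is isotropic for general $z\in F$.
\end{Lem}
\begin{proof}
We may assume $e=\dim F\geq2$. Let $\rho:\tilde F\to F$ be a birational morphism from a smooth projective variety with K\"ahler form $\kappa$. By (\ref{van}), the $\bar\partial$-closed form $\bar\omega$ equals $\bar\partial\beta$ for some $(0,1)$-form $\beta$ on $Z$. For reasons of type,
$$\int_{\tilde F}\rho^*(\omega\wedge\bar\omega)\wedge\kappa^{e-2}=\int_{\tilde F}d\big(\rho^*(\omega\wedge\beta)\wedge\kappa^{e-2}\big)=0.$$
The left side is a positive multiple of the squared $L^2$-norm of $\rho^*\omega$. So $\rho^*\omega=0$.
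\end{proof}

\begin{Prop}\label{coord}
For every prime divisor $E\subset Exc(\pi)$, there are functions $y_1,\dots,y_{2m-2}\in\0(W)$ such that $\det(\{y_i,y_j\})$ does not vanish identically on $E$. (An empty determinant equals 1.)
\end{Prop}
\begin{proof}
Put $Y=\pi(E)$ and $k=\dim Y\leq 2m-2$. Choose $y_1,\dots,y_k\in\0(W)$ which are algebraically independent on $Y$, and let $w$ be a general point of $Y$. Apply generic smoothness to the maps $Y\to\cit^k$ and $Z\to\cit^k$ given by the $y_i$. It shows that the $y_i$ are local coordinates on $Y$ at $w$, and that the forms $dy_i$ on $Z$ are linearly independent at {\em every} point of $\pi^{-1}(w)$.

The brackets $\{y_i,y_j\}$ are functions on $W$ by (\ref{fun}). We claim that their matrix is invertible at $w$. Otherwise some non-trivial linear combination $f$ of the $y_i$, with constant coefficients, satisfies $\{f,y_j\}(w)=0$ for all $j$. The flows of $H_f$ on $Z$ and on $W$ commute with $\pi$. So $Exc(\pi)$ is invariant, and hence so are its component $E$ and the image $Y$. The vector field induced on $Y$ vanishes at $w$, since $H_f(y_j)(w)=0$ for all $j$. Therefore $\pi^{-1}(w)$ is invariant. By (\ref{van}) and Lemma \ref{zero}, $H_f$ vanishes at some point of $\pi^{-1}(w)$. Then $df$ vanishes there too, contrary to the independence of the $dy_i$. This proves the claim.

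It remains to show that $k=2m-2$. By the claim, at each $z\in\pi^{-1}(w)$ the $H_{y_i}$ span a symplectic subspace of $T_zZ$ of dimension $k$. Its orthogonal $N_z=\bigcap_i\ker dy_i$ is thus symplectic of dimension $2m-k$. Let $F$ be an irreducible component of $E\cap\pi^{-1}(w)$, so that $\dim F\geq 2m-1-k$. For general $z\in F$, the space $T_zF$ lies in $N_z$ and is isotropic by Lemma \ref{iso}. Hence $2(2m-1-k)\leq 2m-k$, that is, $k\geq 2m-2$.
\end{proof}

\begin{Rque}
The proposition also follows from Theorem 2.5 of \cite{Ka3} together with semi-smallness. The idea of testing a degenerate bracket on $Y$ by a function $f$ as above comes from Kaledin's proof of that theorem. He reaches the contradiction through his Hodge-theoretic Lemma 2.9, which Lemma \ref{zero} replaces here.
\end{Rque}

\section{Symplectic varieties}

\begin{Thm}[Fu]\label{sym}
For a resolution $\pi:Z\to W$ of a symplectic variety $(W,\omega)$, the following are equivalent:

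(i). $\pi$ is symplectic;

(ii). $\pi$ is Poisson;

(iii). the Poisson structure $\omega^{-1}$ lifts to $Z$.
\end{Thm}
\begin{proof}
Clearly (ii) implies (iii). If (iii) holds, then, as in \cite{Fu1}, $\omega$ and the lift of $\omega^{-1}$ give bundle maps $TZ\to T^*Z$ and $T^*Z\to TZ$. They are inverse to each other on $Z_0$, hence on $Z$. This gives (i).

Assume (i), and let $\theta$ be a Poisson structure on $W$, viewed as a bivector on $Z_0$. It suffices to show that $\theta$ has no pole along any prime divisor $E\subset Exc(\pi)$. Indeed $\theta$ is then regular on $Z$, and $[\theta,\theta]=0$ holds by density.

We may replace $W$ by any affine open set meeting $\pi(E)$. By Proposition \ref{coord}, we can therefore assume that $W$ is affine and that $\det(\{y_i,y_j\})$ is a unit for some $y_1,\dots,y_{2m-2}\in\0(W)$, where $2m=\dim Z$. The fields $H_i=H_{y_i}$ then form a frame of a symplectic subbundle of $TZ$. Let $N$ be its orthogonal, so that
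$$TZ=\0_ZH_1\oplus\cdots\oplus\0_ZH_{2m-2}\oplus N.$$
As $N$ is symplectic of rank 2, the line bundle $\wedge^2N$ has a nowhere vanishing section $\nu$. On $Z_0$ we can thus write
$$\theta=\sum_{i<j}a_{ij}\,H_i\wedge H_j+\sum_iH_i\wedge\xi_i+b\,\nu,$$
with $a_{ij},b\in\0(Z_0)$ and with $\xi_i$ sections of $N$ over $Z_0$. The functions $a_{ij}$ and $b$ extend to $Z$ by (\ref{fun}), and the vector fields $\xi_i$ extend by Lemma \ref{lift}. So $\theta$ has no pole along $E$.
\end{proof}

\begin{Rque}
The splitting of $TZ$ is a bundle version of the product decompositions of A. Weinstein (\cite{Wei}) and Kaledin (\cite{Ka3}), but we never need to integrate it. It exhibits each $\wedge^pTZ$ as a sum of copies of $\0_Z$ and $N$. The same proof therefore extends all polyvector fields and all differential forms from $W_{reg}$ to a symplectic resolution. Unlike \cite{Nam}, \cite{GKKP} and \cite{KS}, it says nothing about varieties which have no such resolution.
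\end{Rque}

\section{Hilbert schemes}

Let $S$ be a smooth surface; it is automatically quasi-projective. We use the following classical facts. The symmetric product $S^{(n)}$ is normal and $\qit$-factorial, being a finite quotient of a smooth variety. The Hilbert--Chow morphism $\pi:S^{[n]}\to S^{(n)}$ is a resolution, and for $n\geq2$ its exceptional locus is a prime divisor (\cite{Fog}). If an open set $U\subset S$ carries a symplectic form, then $U^{[n]}\to U^{(n)}$ is a symplectic resolution for the induced form (\cite{Be1}).

\begin{Thm}[Fu]
Let $S$ be a smooth Poisson surface and $W$ a symplectic variety. All crepant resolutions of $W\times S^{(n)}$ are Poisson. This applies to $Z\times S^{[n]}$ for each symplectic resolution $Z\to W$, and in particular to $S^{[n]}\to S^{(n)}$.
\end{Thm}
\begin{proof}
Each finite subset of $S$ lies in an open set $U$ on which $K_S$ is trivial. So $W\times S^{(n)}$ is covered by symplectic varieties $W\times U^{(n)}$. A resolution is crepant exactly when it is symplectic over each of them, as is the case for $Z\times S^{[n]}$. Now apply Theorem \ref{sym} over each of these open sets.
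\end{proof}

For uniqueness, Fu assumes that the resolution is projective and appeals to Theorem 2.2 of \cite{FN}. The following lemma makes both unnecessary. Its use of complements of affine open sets is borrowed from S. Kleiman's proof of Chevalley's projectivity criterion (\cite{Kl}).

\begin{Lem}\label{ample}
Let $p:Z\to X$ be a resolution of a normal $\qit$-factorial variety, with exactly one exceptional prime divisor $E$. Then $-E$ is $p$-ample.
\end{Lem}
\begin{proof}
Since $X$ is $\qit$-factorial, $Exc(p)$ has pure codimension 1 (1.40 of \cite{Deb}), so it equals $E$. For a proper morphism, ampleness can be checked on fibers (\cite{EGA}, III.4.7.1). Let $F=p^{-1}(x)$ be a fiber of positive dimension, so that $F\subset E$, and let $V\subset Z$ be an affine open set meeting $F$.

The complement $D=Z-V$ has pure codimension 1 (\cite{EGA}, IV.21.12.7), and $E$ is not one of its components. Near $x$ we have $j\,p_*D=div(h)$ for some $j>0$ and some regular function $h$. Near $F$ this gives $div(p^*h)=jD+aE$ with $a\geq0$. Thus $p^*h$ defines a section of $\0_Z(-aE)|_F$ whose non-vanishing locus is the affine set $V\cap F$. If $a$ were 0, this section would be a non-zero constant and $F$ would be affine, which is absurd. So $F$ is covered by affine non-vanishing loci of sections of positive powers of $\0_Z(-E)|_F$. This means that $\0_Z(-E)|_F$ is ample.
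\end{proof}

\begin{Thm}\label{unique}
Let $S$ be a smooth Poisson surface with $Bs|-K_S|=\emptyset$. Every Poisson resolution $p:Z\to S^{(n)}$, projective or not, is isomorphic to $\pi:S^{[n]}\to S^{(n)}$.
\end{Thm}
\begin{proof}
A non-zero section $s\in H^0(S,\0_S(-K_S))$ induces a Poisson structure on $S^{(n)}$, which lifts to $Z$. Let $U=\{s\neq0\}$. On $U^{(n)}$ this structure is the inverse of the symplectic form induced by $s^{-1}$. By the implication (iii) $\Rightarrow$ (i) of Theorem \ref{sym}, $p$ is symplectic over $U^{(n)}$. These open sets cover $S^{(n)}$, because $|-K_S|$ has no base point.

The birational map $Z\dashrightarrow S^{[n]}$ and its inverse are defined in codimension 1. Over each $U^{(n)}$ they preserve the symplectic forms, so they are \'etale, hence open immersions, wherever they are defined. This settles the case $n=1$. For $n\geq2$, it shows that $p$ has exactly one exceptional prime divisor $E'$, which defines the same valuation as $E=Exc(\pi)$. Therefore $p_*\0_Z(-jE')=\pi_*\0_{S^{[n]}}(-jE)$ as ideals of $\0_{S^{(n)}}$, for all $j\geq0$. Applying Lemma \ref{ample} to $p$ and to $\pi$, we obtain
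$$Z\simeq \mathrm{Proj}\bigoplus_{j\geq0}p_*\0_Z(-jE')=\mathrm{Proj}\bigoplus_{j\geq0}\pi_*\0_{S^{[n]}}(-jE)\simeq S^{[n]}$$
over $S^{(n)}$.
\end{proof}

\end{document}
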